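\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Inner}{\mathsf{Inner}}

\title{Finitary codings for proper 3-colorings of $\Z^2$\\ and for the delocalized six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ray and Spinka proved that the measure of maximal entropy for proper 3-colorings of $\Z^2$ is a factor of an i.i.d.\ process, and asked whether it is a finitary factor. We show that it is. The coding commutes with all automorphisms of the lattice, and its radius has a power-law tail, which is optimal up to the exponent. We obtain a coding with the same symmetry and tail bound for the zero-slope six-vertex model with $a=b=1$ and any $1\le c\le 2$. The known monotone representations of these models single out one of the two sublattices. The main step is a resampling scheme on a random tree of balls which forgets this choice.
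\end{abstract}

\section{Introduction}

A random field on $\Z^d$ is a \emph{factor of an i.i.d.\ process} if it can be computed from independent labels on the vertices by a rule which is the same everywhere. The factor is \emph{finitary} if, almost surely, each output value is decided after finitely many labels have been read. We then call the field \emph{ffiid}.

Van den Berg and Steif~\cite{BS} discovered that a phase transition can prevent a Markov random field from being ffiid. In the other direction, finitary codings have been built by coupling from the past~\cite{PW} for fields with spatial mixing~\cite{Sp} and for monotone models with a unique Gibbs measure~\cite{BS,HS}. These constructions rely on the loss of memory of an arbitrary boundary condition.

Proper 3-colorings of $\Z^2$ have no such loss of memory, since the colors on the boundary of a box may determine all the colors inside it. They do have a unique measure of maximal entropy, which we denote by $\mu$. Ray and Spinka~\cite{RS2} proved that $\mu$ is a factor of an i.i.d.\ process and asked whether it is ffiid. As they point out, this is an instance of a question of Steif on subshifts of finite type~\cite[Question~18.2]{Boyle}. Our first result answers their question.

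\begin{thm}\label{thm:col}
The measure of maximal entropy for proper 3-colorings of $\Z^2$ is ffiid. The coding commutes with all automorphisms of $\Z^2$, and there are $C,\alpha>0$ such that its coding radius satisfies $\P(R>r)\le Cr^{-\alpha}$ for all $r\ge1$.
\end{thm}

Holroyd, Schramm and Wilson~\cite[Theorem~2]{HSW} constructed an ffiid proper 3-coloring without prescribing its law, and showed that every such coloring has $\E R^2=\infty$. Thus only the constants in our tail bound can be improved.

Our second result concerns the six-vertex model with weights $a=b=1$ and $c\in[1,2]$. Its configurations are gradients of height functions, and in this range the heights have logarithmic variance~\cite{DHLRR,DKMO,GL}. We write $\mu_c$ for the zero-slope state, that is, the limiting law of the gradient under constant boundary conditions (see Section~\ref{sec:rep}). When $c=1$, the heights modulo 3 form a proper coloring.

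\begin{thm}\label{thm:6v}
For every $c\in[1,2]$, the measure $\mu_c$ is ffiid. The coding commutes with all automorphisms of $\Z^2$, and there are $C,\alpha>0$ such that its coding radius satisfies $\P(R>r)\le Cr^{-\alpha}$ for all $r\ge1$.
\end{thm}

It was observed in~\cite{RS1} that $\mu_2$ is ffiid, using the critical random-cluster model with $q=4$. To our knowledge, the theorem is new for $1\le c<2$. It does not extend to $c>2$, where the two extremal flat states are not translation-invariant~\cite{GP}. For large $c$ these states have no finitary coding even with respect to the parity-preserving translations~\cite{RS1}.

\subsection{Outline of proof}

Our use of trees is similar in spirit to the idea used in~\cite{RS1} to code the gradient of the low-temperature Ising model. There, one passes to a graphical representation whose clusters carry independent signs. Information which cannot be found locally is then avoided by building a tree in a finitary manner and describing each node only relative to its parent. We face two pieces of global information, a parity and an additive constant, and we treat each of them on a tree.

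\emph{The parity.} The heights modulo 4 give a spin on each sublattice. If the odd spins are forgotten, then the even spins form a monotone system~\cite{GP,Lis,GL}. Together with a crossing estimate from~\cite{DKMO}, this gives a resampling step which, with uniformly positive probability, erases all memory in a ball of any prescribed size. However, the step also flips large clusters of odd spins, and so a step of one parity can destroy the work of a distant step of the other parity. We cannot use the same parity everywhere, because no factor of an i.i.d.\ process can select a sublattice. (The representation of~\cite{RS1} treats the two sublattices symmetrically, but exists only for $c\ge2$.)

We arrange the resampling steps along a tree of balls. Each ball inherits a parity from its parent and tries to replace it with the parity of its own center. It may do so only inside circuits which confine the resulting damage. When the attempt fails, the conditional law is biased, and a small ball may have arbitrarily many failed ancestors. The main observation is that at most one of these biases can influence any given step (Proposition~\ref{prop:reset}). As a result, at every scale there is a uniformly positive chance that the outcome near the center of a ball depends on nothing that the ball inherits.

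\emph{The additive constant.} The gradient determines the coloring only up to a cyclic shift. We select a sparse nested family of clusters, each of which changes the height in its interior by $\pm2$ relative to its exterior. We resample these increments so that different exterior colors have a chance to produce the same interior color. Colors were assigned along a tree of nested clusters already in~\cite{HSW}, and independent increments across level loops were used in~\cite{RS2}.

\subsection{Coding definitions}

Let $Y=(Y_v)_{v\in\Z^2}$ be i.i.d. A \emph{coding} of a random field $X$ on the vertices or oriented edges of $\Z^2$ is a measurable map $\varphi$, defined almost everywhere and commuting with all automorphisms of $\Z^2$, such that $\varphi(Y)$ has the law of $X$. The \emph{coding radius} $R$ is the least $r$ such that the labels within distance $r$ of the origin determine the output at the origin (or on the edges incident to it). The coding is finitary if $R<\infty$ almost surely.

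All distances are $\ell^1$ distances. We write $\Lambda_r(z)$ for the closed ball of radius $r$ around $z$. We set $A_{r,s}(z)=\Lambda_s(z)\setminus\Lambda_r(z)$ and call $\Lambda_r(z)$ the \emph{hole} of this annulus. The center is omitted when it is clear.

\paragraph{Organization.}
Section~\ref{sec:rep} introduces the graphical representation and the resampling step. Theorem~\ref{thm:6v} is proved in Section~\ref{sec:6v} and Theorem~\ref{thm:col} in Section~\ref{sec:col}. Section~\ref{sec:open} lists some open questions.

\section{A general resampling step}\label{sec:rep}

Fix $c\in[1,2]$. All constants may depend on $c$.

\subsection{The graphical representation}

A \emph{diagonal} $e$ is a pair of opposite corners of a face of $\Z^2$, and $e^*$ is the other diagonal of that face. A \emph{circuit} is a simple cycle of diagonals, so all its vertices have the same parity. A circuit $\gamma$ \emph{encloses} the points strictly inside it, and $[\gamma]$ is the set of vertices on or inside it. A face is \emph{inner} if its center is enclosed. A \emph{circuit in an annulus} is one which is contained in the annulus and encloses its hole.

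A \emph{height function} is an integer-valued function $h$ with $|h(u)-h(v)|=1$ for adjacent $u,v$. A diagonal is \emph{flat} if its endpoints have equal heights. Every face has a flat diagonal, and it is a \emph{saddle} if it has two. A diagonal $e$ is \emph{strict} if $e^*$ is not flat, and a \emph{wall} is a circuit of strict diagonals. Thus,
\begin{equation}\label{eq:wall}
\text{the height is constant on a wall, and no flat diagonal crosses a wall.}
\end{equation}

Let $\phi_\gamma$ be the law on height functions on $[\gamma]$ which vanish on $\gamma$, with weight $c$ for each inner saddle. The measure $\mu_c$ is the limit of the law of $\nabla h$ under $\phi_\gamma$ as $\gamma$ encloses larger and larger balls around the origin. Our proof will also show that this limit exists and does not depend on the parity of $\gamma$.

We use a representation from~\cite{GP,Lis,RS1}, in the form used in~\cite{GL}. Call vertices and diagonals \emph{primal} if they have the parity of $\gamma$, and \emph{dual} otherwise. Let $\eta$ declare the primal diagonal $e$ of each inner face open ($\eta_e=1$) or closed ($\eta_e=0$), and give that face the weight
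\begin{equation}\label{eq:weight}
\1_{\{e\text{ flat}\}}\quad\text{if $e$ is open},\qquad\qquad
\1_{\{e^*\text{ flat}\}}\,(c-1)^{\1_{\{e\text{ flat}\}}}\quad\text{if $e$ is closed},
\end{equation}
where $0^0=1$. The diagonals of $\gamma$ are always open. A \emph{configuration} in $\gamma$ is a pair $x=(h,\eta)$ of positive weight. Summing~\eqref{eq:weight} over the two states gives $c$ at a saddle and $1$ elsewhere, so we also write $\phi_\gamma$ for the resulting law of $x$. Given $h$, the states are independent, and
\begin{equation}\label{eq:rule}
e\text{ is open with probability $1$ if it is strict, $1/c$ at a saddle, and $0$ if it is not flat.}
\end{equation}
In particular, primal walls are open.

If $\gamma'$ is an open circuit, let $x|_{\gamma'}$ be the configuration in $\gamma'$ obtained by restricting $x$ and subtracting the height of $\gamma'$. The faces traversed by $\gamma'$ have weight 1 whatever their dual heights are. This gives the \emph{Markov property}: given that $\gamma'$ is open and given the configuration on and outside it, $x|_{\gamma'}$ has law $\phi_{\gamma'}$.

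For a primal vertex $v$, set $\sigma_v=+1$ or $-1$ according as $h(v)\equiv0$ or $2\pmod 4$. For a dual vertex $w$, set $\tau_w=+1$ or $-1$ according as $h(w)\equiv1$ or $3\pmod 4$. Then $h(w)-h(v)=\sigma_v\tau_w$ for adjacent $v,w$. The \emph{dual clusters} are the components of the graph on dual vertices with edges $\{e^*:e\text{ closed}\}$. The indicators in~\eqref{eq:weight} say exactly that $\sigma$ is constant along open diagonals and that $\tau$ is constant on dual clusters. Conversely, any such spins with $\sigma=+1$ on $\gamma$ come from a unique height function. Hence, given $(\sigma,\eta)$, the dual clusters carry independent uniform signs.

\subsection{Monotonicity and walls}

Let $V$ be the set of primal vertices of $[\gamma]$, and let $k(\eta)$ be the number of components of the graph of open diagonals on $V$. By Euler's formula there are $|\eta|-|V|+k(\eta)$ dual clusters. Let $(s_v)_{v\in V}$ be independent uniform signs and put $s_{\{u,v\}}=s_us_v$. Then
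\[ 2^{|\eta|-|V|+k(\eta)}=\E\prod_{e\text{ open}}(1+s_e). \]
Consider the probability measure
\[
\rho(\sigma,\eta)\ \propto\ \1_{\{\text{open diagonals have equal spins}\}}\,(c-1)^{\#\{\text{closed diagonals with equal spins}\}}\;\E\prod_{e\text{ open}}(1+s_e).
\]
The law of $(\sigma,\eta)$ under $\phi_\gamma$ is $\rho$ conditioned on $\gamma$ being open with spin $+1$.

Set $\zeta_e=\eta_e\sigma_u$ for $e=\{u,v\}$, and order the pairs $(\sigma,\zeta)$ pointwise. A \emph{partial assignment} prescribes $\sigma$ on a set $V_0\subset V$ and $\eta$ on a set $E_0$ of diagonals with endpoints in $V_0$, in a way that has positive probability. The next lemma is a variant of the FKG inequalities of~\cite{GP,Lis,GL}. We include a proof of the form that we need.

\begin{lemma}\label{lem:mono}
If $\xi\le\xi'$ are partial assignments on the same $(V_0,E_0)$, then $\rho(\,\cdot\mid\xi)$ is stochastically dominated by $\rho(\,\cdot\mid\xi')$.
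\end{lemma}

\begin{proof}
Sum over the states outside $E_0$. The weight of $\sigma$ given $\xi$ becomes $Z_+Z_-$, where
\[ Z_\pm=\E\prod_{e\in E_0:\ \zeta_e=\pm1}(1+s_e)\prod_{e\notin E_0:\ \sigma=\pm1\text{ on }e}(c+s_e). \]
For $v\notin V_0$, the odds of $\sigma_v=+1$ against $\sigma_v=-1$, given the other spins, are therefore
\[ \Big\langle\prod_{u:\ \sigma_u=+1}(c+s_us_v)\Big\rangle_+\Big/\Big\langle\prod_{u:\ \sigma_u=-1}(c+s_us_v)\Big\rangle_- . \]
Here $u$ ranges over the diagonal neighbors of $v$, and $\langle\cdot\rangle_\pm$ is the ferromagnetic Ising expectation defined by the factors of $Z_\pm$ not involving $v$. Since $c\ge1$, Griffiths' inequalities show that the numerator increases, and the denominator decreases, when $\xi$ and the other spins increase. Holley's criterion now orders the two laws of $\sigma$.

Given $\sigma$, the unassigned diagonals with two plus spins and those with two minus spins form independent random-cluster models with $q=2$ and edge parameter $2/(c+1)$, wired according to $\xi$. By the comparison of boundary conditions~\cite{Grimmett}, $\zeta$ is stochastically increasing in $(\sigma,\xi)$.
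\end{proof}

Our only quantitative input is the following case of a theorem of Duminil-Copin, Karrila, Manolescu and Oulamara, stated here for heights on vertices.

\begin{thm}[{\cite[Theorem~1.4]{DKMO}}]\label{thm:rsw}
There are $p_0>0$ and an integer $n_0\ge100$ such that the following holds for all $n\ge n_0$. Let $F$ be a finite set of faces, connected through common sides and covering $[-2n-1,2n+1]^2$. Prescribe feasible heights in $\{-1,0,1\}$ at all vertices incident both to a face in $F$ and to a face outside $F$. Sample the remaining heights on $F$ with weight $c$ for each saddle in $F$. Then, with probability at least $p_0$, some nearest-neighbor cycle on which $h\ge10$ surrounds $[-n+1,n-1]^2$.
\end{thm}

\begin{lemma}\label{lem:walls}
Consider configurations in a circuit $\gamma$.
\begin{enumerate}[(i)]
\item If a circuit $\gamma'$ has constant height $8$, then there are walls of heights $1,\dots,7$, each enclosing the next, with the last enclosing $\gamma'$.
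\item If $n\ge n_0$ and $\gamma$ encloses $\Lambda_{10n}$, then with $\phi_\gamma$-probability at least $p_0$ some wall of height $8$ encloses $\Lambda_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\ge1$, and let $W$ be a set connected by diagonals, on which $h\ge j+1$ and $h\equiv j+1\pmod2$. We claim that a wall of height $j$ encloses $W$. Enlarge $W$ to a diagonal component of $\{h\ge j+1\}$, and view its vertices as faces of the diagonal lattice of the other parity. The outer boundary of this set of faces is a circuit. For each diagonal $e$ of that circuit, $e^*$ joins a height at least $j+1$ to a height at most $j-1$. Thus $e$ is strict and has height $j$. This proves the claim, and (i) follows by applying it repeatedly.

For (ii), let $F$ be the component of inner faces which covers the center of the ball. A vertex incident to a face in $F$ and to a face outside $F$ is within distance 1 of $\gamma$, so it has $|h|\le1$. Condition on these heights and apply Theorem~\ref{thm:rsw} with $2n$ in place of $n$. Given the resulting cycle, let $W$ consist of the vertices of odd height on or adjacent to it, and apply the claim with $j=8$. The wall cannot meet the cycle, so it encloses the cycle and hence $\Lambda_n$.
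\end{proof}

\subsection{Resetting a ball}

Let $U$ be a set of vertices enclosed by $\gamma$, and let $K_U(x)$ be the union of the dual clusters of $x$ which meet $U$. Write $x\sim_Ux'$ if
\[ \sigma=\sigma'\text{ off }U,\qquad \eta_e=\eta'_e\text{ whenever }e^*\not\subset U,\qquad \tau=\tau'\text{ off }K_U(x). \]
The second condition implies that $K_U(x)=K_U(x')$, so this is an equivalence relation. It becomes coarser as $U$ grows. Since dual clusters do not cross open circuits, the following is immediate.

\begin{lemma}\label{lem:shield}
Let $x\sim_Ux'$ and let $\gamma'$ be an open circuit of $x$.
\begin{enumerate}[(i)]
\item If $[\gamma']\cap U=\emptyset$, then $\gamma'$ is open in $x'$ and $x|_{\gamma'}=x'|_{\gamma'}$.
\item If $\gamma'$ encloses $U$, then $x$ and $x'$ agree on and outside $\gamma'$.
\end{enumerate}
\end{lemma}

We will need to resample under biased measures. A \emph{penalty} on an annulus $A$ is a function $t$ of the gradient in $A$, with values in $[0,\frac12]$, which vanishes unless there is a primal wall in $A$. A \emph{context} for a set $U$ consists of a circuit $\gamma$ enclosing $U$ and penalties $t_1,\dots,t_m$, with $m\ge0$, on annuli enclosed by $\gamma$. We require that the hole of each annulus contains $U$ and all the later annuli. The \emph{measure of the context} is proportional to
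\[ \phi_\gamma(x)\prod_{i=1}^m(1-t_i(x)). \]
It is essential that the constant in the next proposition does not depend on $m$. Set $p=p_0/2$.

\begin{prop}\label{prop:reset}
Let $n\ge n_0$. Let $\beta$ be the circuit of vertices at distance $10n+1$ from $z$, or the one at distance $10n+2$, and let $U$ be the set of vertices it encloses. There is a law $\nu$ on pairs $(\Gamma,y)$, where $\Gamma$ is a circuit in $A_{n,11n}(z)$ and $y$ has law $\phi_\Gamma$ given $\Gamma$, with the following property.

Take any context for $\Lambda_{11n}(z)$ in which $\beta$ is primal, and let $Q$ be its measure conditioned on any $\sim_U$-class. Then $Q=pQ_1+(1-p)Q_0$ for probability measures $Q_0,Q_1$, and a sample $x'$ from $Q_1$ can be coupled with $(\Gamma,y)\sim\nu$ so that $\Gamma$ is open in $x'$ and $x'|_\Gamma=y$.
\end{prop}

\begin{proof}
We first show that at most one penalty is non-constant on the class. The states of the diagonals in the annuli are the same throughout the class. If there is no open circuit in an annulus, then there is no primal wall in it, and its penalty vanishes on the class. Among the remaining annuli, consider the innermost one. Lemma~\ref{lem:shield}(ii), applied to an open circuit in it, shows that all penalties farther out are constant on the class. Therefore $Q\ge\frac12Q^\circ$, where $Q^\circ$ is $\phi_\gamma$ conditioned on the class.

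Under $Q^\circ$, the pair $(\sigma,\eta)$ has law $\rho(\,\cdot\mid\xi)$, where $\xi$ records its values on and outside $\beta$. Given this pair, the dual clusters meeting $U$ have independent uniform signs. Let $\xi^-\le\xi$ be the assignment in which all spins on and outside $\beta$ are $-1$ and all these diagonals are open. Inside $\beta$, the measure $\rho(\,\cdot\mid\xi^-)$ is the law of $(-\sigma,\eta)$ under $\phi_\beta$. In a sample from it, let $\Gamma$ be the outermost open circuit of spin $+1$ which encloses $\Lambda_n$. A wall of height 2 enclosing $\Lambda_n$ is such a circuit, so $\Gamma$ exists with probability at least $p_0$ by Lemma~\ref{lem:walls}. Define $\nu$ by taking $\Gamma$ conditioned to exist, and then $y\sim\phi_\Gamma$.

We couple a lower sample from $\rho(\,\cdot\mid\xi^-)$ with an upper sample from $\rho(\,\cdot\mid\xi)$ by exploring from the outside. Call a dual vertex reached if it can be joined to the exterior of $\beta$ by a dual path which crosses only revealed diagonals having $\zeta\neq+1$ in the lower sample. As long as there is an unrevealed $e$ such that $e^*$ has a reached endpoint, reveal the spins of $e$ and then its state, in both samples. By Lemma~\ref{lem:mono}, this can be done so that the revealed values stay ordered.

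If $\Gamma$ exists, then the exploration ends with all of $\Gamma$ revealed and nothing inside it revealed. Thus $\Gamma$ is open with spin $+1$ in the upper sample as well. Complete the upper sample to a sample $x'$ from $Q^\circ$. By the Markov property, and since every dual cluster inside $\Gamma$ meets $U$, the conditional law of $x'|_\Gamma$ is $\phi_\Gamma$. Let $Q_1$ be the law of $x'$ given that $\Gamma$ exists. Then $Q\ge\frac12Q^\circ\ge pQ_1$.
\end{proof}

We turn this into a random map, the \emph{reset at scale $n$} around $z$. Its input is a context for $\Lambda_{11n}(z)$ and a configuration $x$. It uses the primal choice of $\beta$ and the law $Q$ on the class of $x$. Its randomness consists of a coin with success probability $p$ and two uniform variables. The first uniform variable produces $(\Gamma,y)\sim\nu$, so this pair depends on the input only through the primal parity. If the coin succeeds, the second variable produces the output from its conditional law given $(\Gamma,y)$ in the above coupling. Otherwise it produces a sample from $Q_0$. The output has law $Q$, so the reset preserves the measure of the context.

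The choices involved must be made consistently. Let $\gamma_x$ be the outer boundary of $K_U(x)$, which is the innermost open circuit enclosing $U$. All members of the class agree on and outside $\gamma_x$, so we may regard $Q$ as a law on configurations in $\gamma_x$. We fix the decomposition, the coupling and the sampling rules as functions of this law and of $(\beta,n)$ only. Just countably many laws will arise, so measurability is not an issue. The reset then has the following property, with $W=\Lambda_{11n}(z)$.

\begin{enumerate}
\item[(L)] Let $\gamma'$ be an open circuit of the input which encloses $W$. Suppose that each annulus of the context either is enclosed by $\gamma'$ or contains $[\gamma']$ in its hole. Then, with the same randomness, the map acts on $x|_{\gamma'}$ exactly as it does in the context formed by $\gamma'$ and the penalties of the first kind.
\end{enumerate}

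Indeed, penalties of the second kind are constant on the class, so both contexts give the same law on configurations in $\gamma_x$.

For an annulus $A$, let $\cS(A)$ be the event that there are six walls in $A$, each enclosing the next, with consecutive increasing heights. Their parities alternate. Set $p_1=(pp_0)^2$.

\begin{lemma}\label{lem:stairs}
Let $A=A_{n,1000n}$ and $A'=A_{n',1000n'}$ be concentric, with $n'\ge n_0$ and $1000n'\le n$. In any context for $\Lambda_{1000n}$, the event $\cS(A)\cap\cS(A')$ has probability at least $p_1$.
\end{lemma}

\begin{proof}
Apply the reset at scale $10n$ to a sample from the measure of the context. With probability $p$, the output has an open circuit $\Gamma$ in $A_{10n,110n}$ with a sample from $\phi_\Gamma$ inside. By Lemma~\ref{lem:walls}, with probability at least $p_0$ this sample has an open circuit of height 8 enclosing $\Lambda_n$, and then $\cS(A)$ occurs. Condition on the outermost such circuit. By the Markov property, the argument can be repeated inside it for $A'$.
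\end{proof}

\section{The six-vertex model}\label{sec:6v}

\subsection{A tree of balls as a finitary factor}\label{sec:tree}

Hierarchies like the following one are standard in this subject; see~\cite{HSW,GR}. For a \emph{level} $k\ge1$ and $0\le j\le9$, let
\[ r_j=r_j^{(k)}=1000^{9k+j}n_0,\qquad\text{so that}\qquad r_9^{(k)}=r_0^{(k+1)}. \]
Independently for each vertex and level, mark the vertex at that level with probability $r_8^{-2}$. There is a \emph{node} $B$ of level $k$ centered at $z$ if $z$ is the only vertex of $\Lambda_{4r_8}(z)$ marked at level $k$. Its \emph{ball} is $\Lambda_{r_8}(z)$ and its \emph{core} is $\Lambda_{r_0}(z)$. Summing over the possible centers, we see that there is $\delta>0$ such that
\begin{equation}\label{eq:cover}
\text{a given edge lies in a core of level $k$ with probability at least $\delta$, independently over $k$.}
\end{equation}

We define children and supports by induction on the level. The \emph{children} of a node $B$ of level $k$ are the nodes of lower level which have no parent of level less than $k$ and whose supports meet the ball of $B$. The \emph{support} $U(B)$ is the union of the ball of $B$ and the supports of its children. By induction, $U(B)\subset\Lambda_{r_8+r_0}(z)$, so $U(B)$ has diameter less than $r_9$. Also by induction, once level $k$ has been treated, the nodes of level at most $k$ which have no parent yet have disjoint supports. In particular, the children of a node have disjoint supports. A third induction shows that $B$ and its descendants are determined by the marks of levels at most $k$ in $\Lambda_{r_9}(z)$.

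The \emph{distance} of a child of $B$ is the distance from $z$ to its support. A child at distance at most $r_j$ has its support in $\Lambda_{2r_j}(z)$.

Each node also receives a \emph{frame}, which is an automorphism of $\Z^2$ taking the origin to its center. To choose it, put independent uniform variables on the vertices. Send $(1,0)$ to the neighbor of the center with the largest variable, and send $(0,1)$ to whichever of the two perpendicular neighbors has the larger variable. All orderings and sampling rules belonging to a node are fixed in the coordinates of its frame. This makes everything below commute with automorphisms.

We refer to the nodes and their frames as the \emph{geometry}. Finally, each node has an independent \emph{label}, stored at its center, which supplies the coins and uniform variables that it uses.

\subsection{Resampling along the tree}

Fix the geometry. For each node $B$ we define a map $\Run(B)$, which acts on configurations in any context for $U(B)$. It uses the labels of $B$ and its descendants. Let $z$ be the center of $B$, let $\pi$ be the parity of $z$, and let $\theta$ be the primal parity of the context. To run a set of children means to apply their maps one after another, in the current context. All balls, annuli and resets below are centered at $z$.

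We first define an auxiliary map $\Inner(B)$, which acts in any context for $\Lambda_{2r_3}$.
\begin{enumerate}[(a)]
\item Reset at scale $2r_2$.
\item Run the children at distance in $(r_0,r_2]$.
\item Run the children at distance at most $r_0$.
\item Run the children at distance in $(r_2,r_3]$.
\end{enumerate}
Let $U_{\rm in}(B)\subset\Lambda_{2r_3}$ be the union of $\Lambda_{r_3}$ and the supports of these children. It is disjoint from the supports of the other children of $B$. The map $\Run(B)$ is as follows.
\begin{enumerate}[(1)]
\item Reset at scale $2r_7$.
\item Run the children at distance in $(r_3,r_7]$.
\item If $\theta=\pi$, apply $\Inner(B)$. Otherwise, attempt to switch parity, as described next.
\item Run the children at distance in $(r_7,r_8]$, in the original context.
\end{enumerate}

To attempt a switch, let $F$ be the set of faces with a corner in $\Lambda_{r_5}$. Using~\eqref{eq:rule} and the current heights, sample states $\hat\eta$ for the diagonals of parity $\pi$ in these faces. The attempt \emph{succeeds} if a fair coin shows heads, $\cS(A_{r_6,r_7})$ occurs, and there is an $\hat\eta$-open circuit in $A_{r_4,r_5}$. Let $t$ be the probability of success given the heights. It is a penalty on $A_{2r_3,r_8}$.
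\begin{itemize}
\item On success, let $\hat\Gamma$ be the outermost $\hat\eta$-open circuit in $A_{r_4,r_5}$. Apply $\Inner(B)$ to $(h,\hat\eta)|_{\hat\Gamma}$, in the context $\hat\Gamma$ with no penalties. Put the resulting heights back inside $\hat\Gamma$, keeping the height of $\hat\Gamma$ fixed. Then discard $\hat\eta$ and resample $\eta$ on $F$ by~\eqref{eq:rule}.
\item On failure, discard $\hat\eta$ and apply $\Inner(B)$ in the original context with the penalty $t$ added.
\end{itemize}

\begin{lemma}\label{lem:run}
The map $\Run(B)$ has the following properties.
\begin{enumerate}[(i)]
\item If the input has the measure of the context and is independent of the labels used, then the output has the same measure.
\item The output is $\sim_{U(B)}$-equivalent to the input.
\item Property (L) holds with $W=U(B)$.
\end{enumerate}
The same holds for $\Inner(B)$, with $U_{\rm in}(B)$ in (ii) and $W=\Lambda_{2r_3}$ in (iii).
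\end{lemma}

\begin{proof}
We use induction on the level. Resets have all three properties. The properties pass to compositions, by transitivity and Lemma~\ref{lem:shield}(ii). This proves the statement for $\Inner(B)$, and it remains to consider an attempted switch.

The outcome of the attempt depends only on the label of $B$ and on the gradient in its ball, and a successful switch changes nothing outside the ball. The annulus of the penalty added on failure is enclosed by any circuit enclosing $U(B)$. This gives (ii) and (iii).

For (i), we check that the conditional laws given failure and given success are both preserved. Given failure, the law of the configuration is the measure of the context multiplied by $1-t$ and normalized. This is the measure of the enlarged context, which $\Inner(B)$ preserves.

For success, consider the triple consisting of $h$, of $\eta$ off $F$, and of $\hat\eta$. Its law is proportional to the product of the factors $1-t_i$ and the face weights~\eqref{eq:weight}, where the diagonal of parity $\pi$ is used on $F$ and that of parity $\theta$ is used off $F$. The penalties, the event $\cS(A_{r_6,r_7})$ and the event $\{\hat\Gamma=\gamma'\}$ depend only on what happens on and outside $\gamma'$. Hence, given success, $\hat\Gamma$ and the triple on and outside $\hat\Gamma$, the inside has law $\phi_{\hat\Gamma}$, which $\Inner(B)$ preserves. Finally, given success and the triple, the original states $\eta$ on $F$ are distributed according to~\eqref{eq:rule}. The last resampling therefore restores the correct joint law.
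\end{proof}

\subsection{Coalescence}

We now define an event on which the output in the core of $B$ depends neither on the input nor on the context. Let $(\Gamma_1,y_1)$ be the pair produced by the reset in step (1) when the primal parity is not $\pi$. Let $(\Gamma_2,y_2)$ be the pair produced by the reset in step (a) when the primal parity is $\pi$. Both are functions of the label of $B$. Say that $B$ is \emph{settled} if the coins of both resets succeed and the following two tests are passed.
\begin{itemize}
\item Start from $y_1$ in the context $\Gamma_1$ with no penalties, perform step (2), and attempt a switch. The attempt must succeed.
\item Start from $y_2$ in the context $\Gamma_2$ with no penalties, and perform step (b). The result must lie in $\cS(A_{r_1,r_2})$.
\end{itemize}
If $B$ is settled, continue the second test with step (c), and let $X_B$ be the resulting gradient on the edges of the core. These operations make sense because $\Gamma_1$ encloses $\Lambda_{2r_7}$ and $\Gamma_2$ encloses $\Lambda_{2r_2}$.

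\begin{lemma}\label{lem:settled}
Given the geometry, the nodes whose cores contain a given edge are settled independently, each with probability at least $p_2:=p^2p_1^2/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:run}(i), the configuration after step (2) of the first test has law $\phi_{\Gamma_1}$, given $\Gamma_1$. The event $\cS(A_{r_4,r_5})$ provides a wall of parity $\pi$, which is $\hat\eta$-open. By Lemma~\ref{lem:stairs}, the first test is thus passed with probability at least $p_1/2$. In the same way, the second is passed with probability at least $p_1$. The two tests and the two reset coins are independent.

Whether $B$ is settled depends only on the label of $B$ and on the labels in the subtrees of its children at distance greater than $r_0$. A node of lower level whose core meets the core of $B$ lies in the subtree of a child at distance at most $r_0$. So the events in question depend on disjoint sets of labels.
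\end{proof}

A set of vertices is \emph{guarded in $U$} if it is enclosed by a dual wall, which is in turn enclosed by an open circuit $\gamma'$ with $[\gamma']\subset U$. The open circuit protects the set against resampling of the current parity, and the wall protects it during one switch. By Lemma~\ref{lem:shield}(i),
\begin{equation}\label{eq:guard}
\text{a guard in $U$, and the gradient inside it, survive any $\sim_{U'}$ change with $U'\cap U=\emptyset$.}
\end{equation}

\begin{prop}\label{prop:coal}
Apply $\Run(B)$ to any configuration in any context. Let $B'$ be a settled node which is $B$ or one of its descendants. Then, in the output, the gradient on the core of $B'$ equals $X_{B'}$, and this core is guarded in $U(B)$.
\end{prop}

\begin{proof}
We use induction on the level. Call the core of a settled node $B'$ \emph{correct} if the gradient on it equals $X_{B'}$.

\emph{Children run by $\Inner(B)$.} These children are run after the reset (a) and have disjoint supports. By induction and~\eqref{eq:guard}, in whichever context $\Inner(B)$ is applied, it ends with all settled cores in their subtrees correct and guarded in $U_{\rm in}(B)$.

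\emph{The core of $B$.} Suppose that $B$ is settled. If $\theta\neq\pi$, then step (1) creates the open circuit $\Gamma_1$ with $y_1$ inside. By (L), step (2) acts inside $\Gamma_1$ as in the first test, so the switch succeeds. Thus $\Inner(B)$ is always applied with primal parity $\pi$. Step (a) creates the open circuit $\Gamma_2$ with $y_2$ inside. By (L), steps (b) and (c) act inside $\Gamma_2$ as in the definition of $X_B$, and the core is correct after step (c).

After step (b), there are three nested walls in $A_{r_1,r_2}$ which are primal, dual and primal, in this order. The innermost one encloses the supports used in step (c). By Lemma~\ref{lem:shield}(ii), the outer two survive step (c), and they guard the core in $\Lambda_{r_2}$. The supports used in step (d) avoid $\Lambda_{r_2}$. Hence $\Inner(B)$ ends with the core of $B$ also correct and guarded in $U_{\rm in}(B)$.

\emph{No switch takes place.} In this case steps (2)--(4) make $\sim_U$ changes for pairwise disjoint sets $U$, namely $U_{\rm in}(B)$ and the supports of the remaining children. The proposition follows from the above, the induction hypothesis and~\eqref{eq:guard}.

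\emph{A switch takes place.} The settled cores treated by $\Inner(B)$ are correct once its heights have been put back. Consider a settled core $S$ in the subtree of a child $B''$ run in step (2). Just before the switch, $S$ is correct and is enclosed by a wall $w$ of parity $\pi$ with $[w]\subset U(B'')$. Inside $\hat\Gamma$, the map $\Inner(B)$ changes spins only on $U_{\rm in}(B)$ and on the dual clusters of $\hat\eta$ which meet $U_{\rm in}(B)$. These clusters have parity $\theta$ and are connected by flat diagonals, so by~\eqref{eq:wall} they do not cross $w$. As $U_{\rm in}(B)$ is disjoint from $[w]$, no spin in $S$ changes. Heights on and outside $\hat\Gamma$ do not change either, so $S$ remains correct.

The switch may destroy guards, but it supplies new ones. It changes nothing outside $\Lambda_{r_5+2}$. If $U(B'')$ avoids this ball, the old guard of $S$ survives. Otherwise $S\subset\Lambda_{r_6}$. The cores treated by $\Inner(B)$ also lie in $\Lambda_{r_6}$. The event $\cS(A_{r_6,r_7})$ still holds after the switch, and it provides a primal wall enclosing a dual wall. Thus all these cores are guarded in $\Lambda_{r_7}$.

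The supports used in step (4) avoid $\Lambda_{r_7}$ and the supports of all other children. The induction hypothesis and~\eqref{eq:guard} complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:6v}}

For an oriented edge $e$, let $B$ be the settled node of lowest level whose core contains $e$, and set $X_e=(X_B)_e$. By~\eqref{eq:cover} and Lemma~\ref{lem:settled}, there is such a node of level at most $k$ with probability at least $1-(1-\delta p_2)^k$. In that case $X_e$ is determined by the i.i.d.\ variables within distance $2r_9^{(k)}$ of $e$. Since $r_9^{(k)}$ grows geometrically, $X$ is ffiid with a power-law tail. The map commutes with all automorphisms.

It remains to identify the law of $X$. Fix a finite set $E$ of edges and a level $k$, and let $\gamma$ be a circuit of either parity which encloses all vertices within distance $2r_9^{(k)}$ of $E$. Sample $x\sim\phi_\gamma$ independently of the geometry and the labels. Consider the nodes of level at most $k$ which have no parent of level at most $k$ and whose supports meet $E$. There are finitely many, and their supports are disjoint and enclosed by $\gamma$. Run them on $x$, one after another, with no penalties.

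By Lemma~\ref{lem:run}(i), the output has law $\phi_\gamma$. Every node of level at most $k$ whose core meets $E$ lies in the subtree of one of these nodes. By Proposition~\ref{prop:coal} and~\eqref{eq:guard}, the gradient of the output equals $X_e$ at each $e\in E$ which lies in a settled core of level at most $k$. Hence the law of $X|_E$ is within $|E|(1-\delta p_2)^k$, in total variation, of the law of $\nabla h|_E$ under $\phi_\gamma$. This shows that the limit $\mu_c$ exists and is the law of $X$. \qed

\section{Proper 3-colorings}\label{sec:col}

In this section $c=1$, so that $\phi_\gamma$ is uniform on height functions. We use two facts from~\cite[Sections~1 and~3]{RS2}. First, $\mu$ is the limit of the law of $h\bmod3$ under $\phi_\gamma$, where $\gamma$ is the circuit at distance $2n$ from the origin and $n\to\infty$. Second, $\mu$ is invariant under permutations of the colors. Consequently,
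\begin{equation}\label{eq:lift}
\text{if $\nabla h\sim\mu_1$ and $a$ is uniform in $\Z_3$ and independent of $h$, then $(h+a)\bmod 3$ has law $\mu$.}
\end{equation}
Let $X\sim\mu_1$, and let $h$ be the height function with gradient $X$ and $h(0)=0$. Take a new copy of the geometry, independent of $X$.

\subsection{Flipping clusters}

A \emph{cluster} is a component of the graph of strict diagonals on $\Z^2$. Each cluster has a parity, and each edge of $\Z^2$ meets exactly one cluster of each parity. Strict diagonals are flat, so by~\eqref{eq:wall} a cluster does not cross a wall of the other parity.

\begin{lemma}\label{lem:g}
For every finite cluster $K$, there is a finitely supported function $g_K$ whose gradient equals $X$ on edges meeting $K$ and vanishes on all other edges. It has constant sign, and $|g_K|$ equals $1$ on $K$ and $0$ or $2$ elsewhere. Moreover, $h-2g_K$ is a height function whose strict diagonals of the parity of $K$ are the same as those of $h$.
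\end{lemma}

\begin{proof}
Consider a face with diagonals $e$ and $e^*$, where $e$ has the parity of $K$. If $K$ contains both endpoints of $e$ or neither, the proposed gradient clearly sums to zero around the face. If $K$ contains just one, then $e$ is not strict, so $e^*$ is flat and the sum is again zero. Thus $g_K$ exists. In all three cases, reversing $X$ on the edges meeting $K$ preserves the absolute height difference along $e^*$, which gives the last statement.

The function $g_K$ takes a single value $\kappa$ on $K$. It is constant on each component of $\Z^2\setminus K$, where it equals $\kappa\pm1$. As one of these values is $0$, we have $\kappa=\pm1$.
\end{proof}

We call the passage from $h$ to $h-2g_K$ \emph{flipping} $K$. A node centered at $z$ is \emph{good} if
\begin{itemize}
\item there are walls of both parities in $A_{r_3,r_4}$, and
\item at least two clusters $K$ with the parity of $z$ are contained in $A_{r_1,r_2}$ and have $g_K(z)\neq0$.
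\end{itemize}
A good node \emph{selects} the first two such clusters in the order given by its frame. They separate $\Lambda_{r_1}$ from infinity, so their diameters are at least $r_1$. On the other hand, any cluster meeting $\Lambda_{r_3}$ is trapped by one of the two walls and has diameter less than $r_9$. Therefore,
\begin{equation}\label{eq:sep}
\text{if a node centered at $z$ is good, then the clusters selected at higher levels avoid $\Lambda_{r_3}(z)$.}
\end{equation}
In particular, no edge meets two selected clusters.

\begin{lemma}\label{lem:good}
A node is good whenever $\cS(A_{r_1,r_2})\cap\cS(A_{r_3,r_4})$ occurs.
\end{lemma}

\begin{proof}
Only the second condition needs proof. Among the six walls in $A_{r_1,r_2}$, there are an outer wall $w$ and an inner wall $w'$, both of parity opposite to $z$, whose heights differ by 4. Sum $X$ along a path from $w$ to $w'$ which stays between them. Each edge of the path meets exactly one cluster with the parity of $z$, and this cluster lies between $w$ and $w'$. For such a cluster $K$, the function $g_K$ vanishes on $w$ and equals $g_K(z)\in\{0,\pm2\}$ on $w'$. Thus $\sum_Kg_K(z)=4$, and at least two terms are non-zero.
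\end{proof}

\begin{lemma}\label{lem:flip}
Fix $N\ge1$ and flip each cluster selected at a level at most $N$, independently with probability $\frac12$. The resulting gradient has law $\mu_1$.
\end{lemma}

\begin{proof}
Condition on the geometry and on two coins for each node. Associate to a node $B$ the map which, if $B$ is good, flips those of its selected clusters indicated by its coins. This map reads and changes only the gradient in the ball of $B$. By Lemma~\ref{lem:g}, it preserves the goodness of $B$ and the selected clusters, so it is an involution. It therefore preserves the uniform measure $\phi_\gamma$ for all large $\gamma$, and hence preserves $\mu_1$. Nodes of one level have disjoint balls, so their maps can be applied simultaneously.

If the map of $B$ changes anything, then $B$ is good both before and after. In both configurations, the clusters of diameter at least $r_9$ avoid $\Lambda_{r_3}$, while all changed edges meet $\Lambda_{r_2}$. So these clusters, their strict diagonals and their functions $g_K$ are unchanged. Goodness and selection at higher levels depend only on this information. Applying the maps of levels $1,\dots,N$ in increasing order thus performs exactly the flips in the statement.
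\end{proof}

\subsection{Proof of Theorem~\ref{thm:col}}

Give each node $B$ an independent, uniformly chosen function $\psi_B\colon\Z_3\to\{\pm1\}^2$. Fix $N$, and let $f_N=h+a\bmod3$, where $a$ is uniform in $\Z_3$ and independent of everything else. We define $f_{N-1},\dots,f_0$ in turn. For a good node $B$ of level $k\le N$, with center $z$ and selected clusters $K_1,K_2$, set
\[ a_B=f_k(z)-g_{K_1}(z)-g_{K_2}(z)\bmod3\qquad\text{and}\qquad(\varepsilon_{K_1},\varepsilon_{K_2})=\psi_B(a_B). \]
Then let
\[ f_{k-1}=f_k+\sum_{K\text{ selected at level }k}\big(\varepsilon_K|g_K|-g_K\big)\bmod3. \]
The value $a_B$ does not depend on the functions $\psi$ of levels at most $k$. Hence the signs $\varepsilon_K$ are independent and uniform, given $X$, $a$ and the geometry. By Lemma~\ref{lem:flip} and~\eqref{eq:lift}, $f_0$ has law $\mu$.

Call $B$ \emph{decisive} if it is good and, for every $b\in\Z_3$, the pair $(\varepsilon,\varepsilon')=\psi_B(b)$ satisfies $b+2\varepsilon+2\varepsilon'\equiv0\pmod 3$. A good node is decisive with probability $\frac12\cdot\frac14\cdot\frac14=\frac1{32}$. If $B$ is decisive and has level $k\le N$, then $f_{k-1}(z)=0$. By~\eqref{eq:sep}, the clusters selected at levels $k$ and higher all avoid $\Lambda_{r_1}(z)$, and so
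\[ f_{k-1}=h-h(z)\bmod3\qquad\text{on }\Lambda_{r_1}(z). \]
For $j<k$, the value $f_{j-1}(v)$ is determined by $f_j$ within distance $r_2^{(j)}$ of $v$, together with $X$ and the new i.i.d.\ variables within distance $r_9^{(j)}$ of $v$. We also have $\sum_{j<k}r_2^{(j)}\le r_0^{(k)}$. Therefore, for $v$ in the core of $B$, the color $f_0(v)$ depends neither on $a$ nor on $N\ge k$. It is determined by $X$ and the new i.i.d.\ variables within distance $r_9^{(k)}$ of $v$. Define $f(v)$ to be this color, using the decisive node of lowest level whose core contains $v$.

We next show that such a node exists and bound its level. Condition on the geometry. Let $B_1,\dots,B_m$ be the nodes of level at most $k$ whose cores contain the origin, in decreasing order of level. For $B_i$, let
\[ t_i=\tfrac1{32}\1_{\cS(A_{r_1,r_2})\cap\cS(A_{r_3,r_4})}. \]
This is a penalty on the annulus $A_{2r_0,r_8}$ of $B_i$, whose hole contains the balls of $B_{i+1},\dots,B_m$. For large $\gamma$, the penalties $t_1,\dots,t_{i-1}$ thus form a context for the ball of $B_i$. By Lemma~\ref{lem:stairs}, $t_i$ has mean at least $p_1/32$ in this context. Multiplying over $i$, passing to the limit in $\gamma$, and using Lemma~\ref{lem:good}, we get
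\[ \P(\text{no }B_i\text{ is decisive}\mid\text{geometry})\le\E_{\mu_1}\prod_{i=1}^m(1-t_i)\le(1-p_1/32)^m. \]
By~\eqref{eq:cover}, the unconditional probability is at most $(1-\delta p_1/32)^k$. Thus $f$ is almost surely defined everywhere. It is the pointwise limit of $f_0$ as $N\to\infty$, so it has law $\mu$.

We have expressed $f$ as an automorphism-equivariant function of $X$ and an independent i.i.d.\ process, with a radius $R'$ satisfying $\P(R'>s)\le Cs^{-\alpha'}$ for some $\alpha'>0$. Compose this with the coding of $X$ from Theorem~\ref{thm:6v}, whose exponent $\alpha$ we may assume is at most 1. A union bound over the edges near the origin gives
\[ \P(R>r+s)\le Cs^{-\alpha'}+Cs^2r^{-\alpha}. \]
Taking $s=r^{\alpha/4}$ completes the proof. \qed

\section{Open questions}\label{sec:open}

The exponent produced by our proof is extremely small.

\begin{question}
What is the supremum of those $\alpha$ for which $\mu$ has a finitary coding with $\E R^\alpha<\infty$?
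\end{question}

Our argument uses $c\ge1$ for the representation and its monotonicity. It uses zero slope in order to find circuits of constant height at all scales.

\begin{question}
Is the zero-slope six-vertex model ffiid for $0<c<1$? Are the ergodic Gibbs measures of square ice with non-zero, non-extremal slope ffiid?
\end{question}

\end{document}
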